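\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\ri}{\mathrm i}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lD}{\underline{\Delta}}
\newcommand{\uD}{\overline{\Delta}}
\def\qd{\,{\mathchar'26\mkern-12mu d}}

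\begin{document}

\title{Quantum differentiability on noncommutative Dirichlet spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterise quantum differentiability for every symmetric quantum Markov semigroup with a carr\'e du champ and local spectral dimension $d>2$: the quantised differential of an element of finite energy lies in $\cL_{d,\infty}$ exactly when the element lies in the Sobolev space $\dot H^1_d$. No symbol calculus, off-diagonal kernel estimate, curvature bound or symmetry is assumed. On twisted group von Neumann algebras we also obtain an exact trace formula.
\end{abstract}

\maketitle

\section{Introduction}

A noncommutative Dirichlet space is a von Neumann algebra with a trace and a symmetric quantum Markov semigroup $e^{-tL}$. The class contains Riemannian and sub-Riemannian manifolds, metric spaces with a Poincar\'e inequality, symmetric jump processes, quantum tori, and group algebras with a length function of negative type. Cipriani and Sauvageot \cite{CS03} showed that all of these carry a first order calculus: $L=\partial^*\partial$ for a derivation $\partial$ with values in a Hilbert bimodule of one-forms.

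In the quantised calculus of Connes \cite{Co88,Co94}, the differential of $f$ is a commutator $\qd f=\ri[F,f]$ with a self-adjoint unitary $F$. Its regularity is measured by the singular values $\mu(k,\qd f)$, and integration is performed by a trace $\varphi$ on the ideal $\cL_{1,\infty}$. On a closed manifold of dimension $d\geq2$, three facts tie this calculus to the ordinary one:
\begin{equation}\label{principle}
\qd f\in\cL_{d,\infty}\Leftrightarrow\nabla f\in L_d,\qquad
\varphi(|\qd f|^d)\approx\int|\nabla f|^d,\qquad
\qd f\in\cL_d\Leftrightarrow\nabla f=0.
\end{equation}
They go back to Janson and Wolff \cite{JW}, Connes \cite{Co88}, Rochberg and Semmes \cite{RS}, and Connes, Sullivan and Teleman \cite{CST}; see also \cite{LMSZ,FSZ}.

McDonald, Sukochev and Xiong \cite{MSX19} found the first noncommutative instance of \eqref{principle}, on quantum tori. Quantum Euclidean spaces followed \cite{MSX20}, and spectral asymptotics are now known in both settings \cite{SXZ,Ti} and for operator-valued functions on $\mathbb R^d$ \cite{MXZ}. These results use an action of $\mathbb R^d$ and its symbol calculus. In the commutative theory, \eqref{principle} has been extended to Heisenberg groups \cite{FLMSZ}, and by Hyt\"onen and Korte to metric spaces with a Poincar\'e inequality \cite{H24,HK,H26}. There $F$ is replaced by a singular integral whose kernel is assumed to be regular and non-degenerate.

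Every Dirichlet space has a canonical $F$, the reflection in the space of exact forms \cite{CS09,IRT}, as well as a Hodge--Dirac operator \cite{JMP,CS23}. It is therefore natural to ask whether \eqref{principle} is a property of a few model spaces or a general law. The closest earlier work is that of Cipriani and Sauvageot \cite{CS23}. They bound the singular values of $\qd x$ from above for Lipschitz $x$, and from below when $[(1+L)^{1/2},x]$ is compact. The latter condition fails for smooth non-constant $x$ on manifolds and on quantum tori. A general lower bound cannot be a formality, because on the circle $\qd x$ has finite rank for every $x$.

We prove that for elements of finite energy, \eqref{principle} follows from the size of the heat kernel on the diagonal alone. The reason is a comparison of dimensions. If $\qd x$ is small, then $(\partial x)f$ is nearly exact for most $f$. This produces many approximate solutions of $\partial f=\ri\lambda(\partial x)f$, indexed by a \emph{single} real parameter $\lambda$. Up to frequency $r$, about $1/\e$ values of $\lambda$ suffice to reach accuracy $\e r$. A noncommutative diamagnetic inequality allows only $O((\e r)^d)$ solutions for each value. Hence $r^d\lesssim\e^{d-1}r^d$, which is impossible if $d>1$.

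\subsection{Main results}
Let $\M$ be a von Neumann algebra with a faithful normal tracial state $\tau$, and let $e^{-tL}$ be a $\tau$-symmetric quantum Markov semigroup with a carr\'e du champ $|\partial x|^2$. The definitions are recalled in Section \ref{sec-not}. We assume throughout that the semigroup has \emph{local spectral dimension} $d>0$. By this we mean that $e^{-tL}$ is of trace class on $L_2(\M)$, and that there are $A,B>0$ such that for every positive $a\in\M$,
\begin{align}
\Tr(ae^{-tL})&\leq At^{-d/2}\tau(a)\qquad(0<t\leq1),\label{H1}\\
\liminf_{t\to0}t^{d/2}\,\Tr(ae^{-tL})&\geq B\tau(a).\label{H2}
\end{align}
The number $d$ need not be an integer. Let $\cF=\operatorname{dom}(L^{1/2})$ be the space of elements of finite energy. For $x\in\cF$ put
$$\|x\|_{\dot H^1_d}=\big(\tau(|\partial x|^d)+\tau(|\partial x^*|^d)\big)^{1/d},$$
and let $\dot H^1_d$ be the set of $x$ for which this is finite. Let $P$ be the projection onto the exact forms, $F=2P-1$ and $\qd x=\ri[F,x]$. We begin with sufficiency, which is the easier direction.

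\begin{thm}\label{sufficiency}
Let $d>2$. If $x\in\dot H^1_d$, then $\qd x\in\cL_{d,\infty}$ and $\|\qd x\|_{d,\infty}\leq C\|x\|_{\dot H^1_d}$. The constant depends only on $d$, $A$ and the least positive eigenvalue of $L$.
\end{thm}

Our main result is the converse, in an asymptotic form.

\begin{thm}\label{necessity}
Let $d>2$. There are $c,C>0$, depending only on $d,A,B$, such that if $x\in\cF$ and $\qd x$ is compact, then
$$c\|x\|_{\dot H^1_d}\leq\liminf_{k\to\infty}k^{1/d}\mu(k,\qd x)\leq\limsup_{k\to\infty}k^{1/d}\mu(k,\qd x)\leq C\|x\|_{\dot H^1_d},$$
infinite values being allowed. Thus for $x\in\cF$ we have $\qd x\in\cL_{d,\infty}$ if and only if $x\in\dot H^1_d$.
\end{thm}

\begin{cor}\label{trace-bound}
Let $d>2$ and $x\in\dot H^1_d$. For every positive normalised trace $\varphi$ on $\cL_{1,\infty}$,
$$c^d\|x\|^d_{\dot H^1_d}\leq\varphi(|\qd x|^d)\leq C^d\|x\|^d_{\dot H^1_d}.$$
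\end{cor}

The Janson--Wolff cut-off holds in every dimension greater than one.

\begin{thm}\label{triviality}
Let $d>1$ and $x\in\cF$. If $\qd x$ is compact and $\liminf_kk^{1/d}\mu(k,\qd x)=0$, then $\partial x=0$. This applies in particular if $\qd x\in\cL_p$ for some $p\leq d$.
\end{thm}

For bounded $x\in\cF$, these four statements remain true with $\qd x$ replaced by $\ri[\sgn(D),x]$, where $D=\left(\begin{smallmatrix}0&\partial^*\\ \partial&0\end{smallmatrix}\right)$ is the Hodge--Dirac operator. We prove both versions.

Our last result is an exact formula. Let $G$ be a countable group, and let $\M$ be its von Neumann algebra twisted by a scalar $2$-cocycle, with canonical unitaries $U_g$. Let $\pi$ be an orthogonal representation of $G$ on a real Hilbert space $K$. Let $b:G\to K$ satisfy $b(gh)=b(g)+\pi(g)b(h)$ and have total range, and put $LU_g=|b(g)|^2U_g$. Let $K_{\rm f}$ be the closed span of the finite dimensional invariant subspaces of $K$, and let $K_{\rm b}$ be the closed span of those among them on which the projection of $b$ is bounded. We call $E=K_{\rm f}\ominus K_{\rm b}$ the \emph{Euclidean part} of $b$.

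\begin{thm}\label{trace formula}
Let $d>2$ and suppose that $\#\{g:|b(g)|\leq r\}\approx r^d$ for $r\geq1$.
\begin{enumerate}[\rm(i)]
\item For every $x\in L_2(\M)$, we have $\qd x\in\cL_{d,\infty}$ if and only if $x\in\dot H^1_d$.
\item Suppose that $r^{-d}\#\{g:|b(g)|\leq r\}\to V$. Then $\ell:=\dim E\leq d$. For self-adjoint $x\in\dot H^1_d$ and every continuous normalised trace $\varphi$ on $\cL_{1,\infty}$,
$$\varphi(|\qd x|^d)=\lim_{k\to\infty}k\mu(k,\qd x)^d=2^{d+1}V\,\tau_\nu\Big(\Big(|\partial x|^2-\Big|\sum_{j=1}^\ell\xi_j\partial_jx\Big|^2\Big)^{d/2}\Big).$$
\end{enumerate}
\end{thm}

Here $e_1,\dots,e_\ell$ is an orthonormal basis of $E$ with coordinate functions $\xi_j$, and $\partial_jU_g=\la b(g),e_j\ra U_g$. The probability measure $\nu$ on the closed unit ball of $E$ is proportional to $(1-|\xi|^2)^{(d-\ell)/2-1}d\xi$ if $\ell<d$, and is uniform on the sphere if $\ell=d$. Finally, $\tau_\nu$ is the trace of the twisted crossed product $L_\infty(\nu)\rtimes G\supset\M$, in which $U_gfU_g^*=f\circ\pi(g)^{-1}$ and $\tau_\nu(fU_g)=\tau(U_g)\int f\,d\nu$.

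\subsection{Comparison to the known cases}
In the commutative case, \eqref{H1} and \eqref{H2} hold whenever the heat kernel is comparable to $t^{-d/2}$ on the diagonal. This covers compact Ahlfors regular spaces with two-sided Gaussian or stable-like heat kernel bounds. The operator $F$ need not be of Calder\'on--Zygmund type on such a space, and its non-degeneracy is here a conclusion. If the semigroup commutes with an ergodic group of trace preserving automorphisms, then $a\mapsto\Tr(ae^{-tL})$ is a multiple of $\tau$. The two conditions then only say that the $k$th eigenvalue of $L$ grows like $k^{2/d}$.

For a quantum torus, $G=\mathbb Z^d$, the representation is trivial, $b$ is linear and $\ell=d$. The trace in Theorem \ref{trace formula} becomes
$$\int_{\mathbb S^{d-1}}\tau\Big(\Big(\sum_j\Big|\partial_jx-\xi_j\sum_l\xi_l\partial_lx\Big|^2\Big)^{d/2}\Big)\,d\nu(\xi),$$
which is the functional of \cite{MSX19,SXZ}. At the other extreme, $\ell=0$ gives the classical expression $\tau(|\partial x|^d)$, however noncommutative $\M$ may be. So the correction discovered in \cite{MSX19} comes entirely from the Euclidean part of the cocycle. Intermediate cases arise from $|b(n',n'')|^2=|n'|^2+|n''|^{2\beta}$ on $\mathbb Z^\ell\times\mathbb Z^m$, where $0<\beta<1$ and $d=\ell+m/\beta$.

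The results of \cite{MSX19} also cover $d=2$, where we prove only Theorem \ref{triviality}, and they require only $x\in L_2$, which we obtain for group algebras. Section \ref{sec-ex} shows that these two restrictions reflect real obstructions in the present generality.

\section{Notation}\label{sec-not}

\subsection{Operators, ideals and traces}
Inner products are linear in the second variable. For a compact operator $T$, let $n(s,T)$ be the number of singular values $\mu(k,T)$ greater than $s$. It is the largest dimension of a subspace on which $\|Ty\|>s\|y\|$ for all $y\neq0$. We have \cite[Chapter 11]{BS}
\begin{equation}\label{fan}
\begin{gathered}
n(s+s',T+T')\leq n(s,T)+n(s',T'),\qquad n(ss',TT')\leq n(s,T)+n(s',T'),\\
n(s,T)\leq s^{-2}\|T\|_{\HS}^2,
\end{gathered}
\end{equation}
where $\|\cdot\|_{\HS}$ is the Hilbert--Schmidt norm. The Schatten classes are denoted by $\cL_p$, and $\cL_{p,\infty}$ has the quasi-norm $\|T\|_{p,\infty}=\sup_k(k+1)^{1/p}\mu(k,T)$. Following Birman and Solomyak, put
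$$\lD(T)=\liminf_{s\to0}s^dn(s,T),\qquad\uD(T)=\limsup_{s\to0}s^dn(s,T).$$
These equal the lower and upper limits of $k\mu(k,T)^d$. By \eqref{fan},
\begin{equation}\label{continuity}
\uD(T_m-T)\to0\quad\Longrightarrow\quad\lD(T_m)\to\lD(T),\quad\uD(T_m)\to\uD(T).
\end{equation}
We write $T\equiv T'$ if $\uD(T-T')=0$. Such operators have the same $\lD$ and $\uD$. The product of a compact operator and an element of $\cL_{d,\infty}$ is $\equiv0$.

A trace $\varphi$ on $\cL_{1,\infty}$ is normalised if it takes the value $1$ on $\operatorname{diag}(1,\frac12,\frac13,\dots)$. All traces vanish on operators of finite rank \cite{LSZ}. Hence for $T\in\cL_{d,\infty}$ and positive normalised $\varphi$,
\begin{equation}\label{traces}
\lD(T)\leq\varphi(|T|^d)\leq\uD(T).
\end{equation}
If $\lD(T)=\uD(T)$, the same holds for every continuous normalised $\varphi$.

\subsection{Noncommutative Dirichlet spaces}
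\subsubsection{Basic definitions}
We write $L_p=L_p(\M,\tau)$, and let $\M$ act on $L_2$ from the left. A symmetric quantum Markov semigroup is a weak$^*$ continuous semigroup of normal unital completely positive maps of $\M$ which are self-adjoint on $L_2$. Its Dirichlet form is $\cE(x)=\|L^{1/2}x\|_2^2$. We use the following facts from \cite{DL} and \cite[Sections 7 and 8]{CS03}; see also \cite[Section 2]{WZ}.
\begin{enumerate}[\rm(D1)]
\item $\cB=\cF\cap\M$ is a $*$-algebra and a core for $\cE$. If $Y\in M_n(\cB)$ is self-adjoint and $\Phi$ is Lipschitz, then $\Phi(Y)\in M_n(\cB)$ and $\cE(\Phi(Y))\leq\operatorname{Lip}(\Phi)^2\cE(Y)$. Here the energy of a matrix is the sum of the energies of its entries.
\item There are a Hilbert $\cB$-bimodule $\cH$, an antiunitary involution $\omega\mapsto\omega^*$ of $\cH$ with $(a\omega b)^*=b^*\omega^*a^*$, and a closed operator $\partial:\cF\to\cH$, such that $L=\partial^*\partial$, the vectors $(\partial a)b$ are total, and
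$$\partial(ab)=(\partial a)b+a\,\partial b,\qquad\partial(a^*)=(\partial a)^*\qquad(a,b\in\cB).$$
Conversely, if $\delta$ is the closure of a derivation with these algebraic properties on a dense unital $*$-subalgebra, then $e^{-t\delta^*\delta}$ is a symmetric quantum Markov semigroup.
\item If $v\in\cB$ is self-adjoint and $\Phi\in C^1(\mathbb R)$, then $\partial\Phi(v)=\Phi^{[1]}(l_v,r_v)\partial v$. Here $\Phi^{[1]}$ is the divided difference, and $l_v,r_v$ are the left and right actions of $v$.
\end{enumerate}
The semigroup \emph{has a carr\'e du champ} if both actions extend to normal actions of $\M$. This is called $\Gamma$-regularity in \cite{WZ}.

Elements of $\cH$ are called forms, and $\omega$ is \emph{real} if $\omega^*=\omega$. The positive element $|\omega|\in L_2$ is defined by $\tau(|\omega|^2a)=\la\omega,\omega a\ra$. Put $\|\omega\|_p=\||\omega|\|_p$ and $M_\omega f=\omega f$ for $f\in\M$, so that $\|M_\omega f\|=\||\omega|f\|_2$. We call $\omega$ \emph{bounded} if $\|\omega\|_\infty<\infty$, and then $M_\omega$ extends to $L_2$. Bounded forms are dense, because $\omega\chi_{[0,N]}(|\omega|)\to\omega$. For $d>2$,
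\begin{equation}\label{dual}
\|\omega\|_d=\sup\{\|\omega a\|:a\in\M,\ \|a\|_{2d/(d-2)}\leq1\}.
\end{equation}
So $\|\cdot\|_d$ is subadditive and lower semicontinuous on $\cH$.

Choose an orthonormal basis of self-adjoint eigenvectors, $L\phi_j=\alpha_j^2\phi_j$ with $\alpha_j\geq0$. Let $\cP$ be their linear span. Condition \eqref{H1} says that
\begin{equation}\label{density}
\sum_je^{-t\alpha_j^2}\phi_j^2\leq At^{-d/2}\qquad(0<t\leq1).
\end{equation}
In particular $\cP\subset\cB$. Put $J=(1+L)^{1/2}$. Taking $t=r^{-2}$, we get for all $r>0$ and $\omega\in\cH$
\begin{equation}\label{HS}
\operatorname{rank}\chi_{[0,r]}(J)\leq8Ar^d,\qquad\|M_\omega\chi_{[0,r]}(J)\|_{\HS}^2\leq8Ar^d\|\omega\|^2.
\end{equation}
The second bound also holds with $a\in L_2$ in place of $\omega$.

\subsubsection{The quantised differential}
Let $\partial=RL^{1/2}$ be the polar decomposition, so that $R$ is the Riesz transform and $P=RR^*$. For $\omega\in\cH$ define on $\cP$
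$$T_\omega=M_\omega J^{-1},\qquad S_\omega=R^*T_\omega,\qquad H_\omega=P^\perp T_\omega,\qquad\text{so that}\quad T_\omega=RS_\omega+H_\omega.$$
Bounded extensions are denoted by the same symbols. For $x\in\M$ put $h_x=P^\perp xP$. Then
\begin{equation}\label{qd}
\qd x=2\ri(h_{x^*}^*-h_x).
\end{equation}
If $x\in\cB$ and $f\in\cP$, the Leibniz rule gives $h_x\partial f=-P^\perp((\partial x)f)$. The right hand side is continuous in $x\in\cF$, and we use it to define $h_x$ on $\partial\cP\oplus P^\perp\cH$ for all $x\in\cF$. We say that $\qd x$ is bounded if $h_x$ and $h_{x^*}$ are, and then define it by \eqref{qd}.

Let $\Theta=JL^{-1/2}$, where $L^{-1/2}$ vanishes on $\ker L$. Then $h_x=-H_{\partial x}\Theta R^*$ and $H_{\partial x}=-h_x\partial J^{-1}$. Since $\Theta-1$ is compact and $\|\partial J^{-1}\|\leq1$, for compact $\qd x$ we obtain
\begin{equation}\label{hH}
n(2s,\qd x)=n(s,h_x)+n(s,h_{x^*}),\qquad\lD(h_x)=\lD(H_{\partial x}),\qquad\uD(h_x)=\uD(H_{\partial x}).
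\end{equation}

We shall need two identities for matrix entries. For self-adjoint $x\in\cB$ put
$$x_{ij}=\la\phi_i,x\phi_j\ra,\qquad t_{ij}=\la R\phi_i,xR\phi_j\ra,\qquad v_{ij}=\la R\phi_i,(\partial x)\phi_j\ra.$$
The Leibniz rule gives $v_{ij}=\alpha_ix_{ij}-\alpha_jt_{ij}$, and so $\overline{v_{ji}}=\alpha_jx_{ij}-\alpha_it_{ij}$. Therefore
\begin{equation}\label{entries}
(\alpha_i+\alpha_j)(x_{ij}-t_{ij})=v_{ij}+\overline{v_{ji}},\qquad(\alpha_i^2-\alpha_j^2)x_{ij}=\alpha_iv_{ij}-\alpha_j\overline{v_{ji}}.
\end{equation}

\section{Cwikel-type estimates for connections}

For a bounded real form $\omega$, define on $\cF$ the connection $\nabla_\omega=\partial+\ri M_\omega$, and put $J_\omega=(1+\nabla_\omega^*\nabla_\omega)^{1/2}$. We need estimates for $J_\omega$ which are independent of $\omega$. On $\mathbb R^d$ they follow from the pointwise diamagnetic inequality \cite{AHS}. We replace that inequality by complete positivity on $2\times2$ matrices.

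\begin{lem}\label{diamagnetic}
For every bounded real form $\omega$, every $a\in\M$ and $0<t\leq1$,
$$\|ae^{-t\nabla_\omega^*\nabla_\omega}\|_{\HS}^2\leq At^{-d/2}\|a\|_2^2.$$
\end{lem}

\begin{proof}
Let $e_{ij}$ be the matrix units, and let $\Omega=\omega e_{11}\in M_2(\cH)$. The map
$$\delta Y=(\partial y_{ij})_{i,j}+\ri(\Omega Y-Y\Omega),\qquad Y=(y_{ij})\in M_2(\cB),$$
is a derivation which commutes with the involutions. Its second term is bounded in the $L_2$-norm, since $\|y\omega\|=\|\omega y^*\|$. By (D2), its closure generates a semigroup $\Phi_t$ of unital completely positive maps on $M_2(\M)$. Each entry of $\delta Y$ depends only on the corresponding entry of $Y$, so $\Phi_t$ acts entrywise. It acts as $e^{-t\nabla_\omega^*\nabla_\omega}$ on the $(1,2)$ entry and as $e^{-tL}$ on the $(2,2)$ entry.

By complete positivity, the sesquilinear form
$$[X\otimes Y,X'\otimes Y']=(\mathrm{tr}\otimes\tau)\big(Y^*\Phi_t(X^*X')Y'\big)$$
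is positive semidefinite. Put $y_k=(ae^{-t\nabla_\omega^*\nabla_\omega}\phi_k)^*\in\M$, fix $n$, and let
$$u=e_{11}\otimes a^*e_{11},\qquad w=\sum_{k\leq n}\phi_ke_{12}\otimes y_ke_{21},\qquad\zeta=\sum_{k\leq n}\phi_k\otimes y_k\in L_2\otimes L_2.$$
Then $[u,u]\leq\|a\|_2^2$ and $[u,w]=\sum_{k\leq n}\|y_k\|_2^2=\|\zeta\|^2$. Expanding $e^{-tL}$ in its eigenvectors gives
$$[w,w]=\sum_{k,m\leq n}\tau\big(y_k^*e^{-tL}(\phi_k\phi_m)y_m\big)=\sum_je^{-t\alpha_j^2}\big\la(r_{\phi_j}\otimes1)\zeta,(1\otimes l_{\phi_j})\zeta\big\ra.$$
By the Cauchy--Schwarz inequality and \eqref{density}, this is at most $At^{-d/2}\|\zeta\|^2$. Now $|[u,w]|^2\leq[u,u][w,w]$ yields $\|\zeta\|^2\leq At^{-d/2}\|a\|_2^2$. Let $n\to\infty$.
\end{proof}

The next step is Cwikel's dyadic argument \cite{Cw}; see \cite{LeSZ} for an abstract version.

\begin{thm}\label{Cwikel}
Let $\omega$ be a bounded real form and $\eta$ a bounded form. Then
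$$n(s,M_\eta J_\omega^{-1})\leq\kappa(\eta)s^{-d}\quad(s>0),\qquad\text{where}\quad
\kappa(\eta)=\begin{cases}C_dA\|\eta\|_d^d,&d>2,\\ 8A\|\eta\|_\infty^d,&d\leq2.\end{cases}$$
If $d>2$ and $\omega=0$, the estimate holds whenever $\|\eta\|_d<\infty$.
\end{thm}

\begin{proof}
We may replace $M_\eta$ by $a=|\eta|$. Lemma \ref{diamagnetic} with $t=r^{-2}$ gives $\|p\chi_{[0,r]}(J_\omega)\|_{\HS}^2\leq8Ar^d\tau(p)$ for every projection $p\in\M$. For $p=1$ this settles the case $d\leq2$.

Let $d>2$. Put $p_k=\chi_{(2^{k-1},2^k]}(a)$ and $Q_l=\chi_{(2^{l-1},2^l]}(J_\omega)$. Then $aJ_\omega^{-1}$ is the sum of the blocks $p_kaJ_\omega^{-1}Q_l$, whose norms are at most $2^{k-l+1}$. Fix $m\in\mathbb Z$. Blocks with a given value of $k-l$ have orthogonal left supports and orthogonal right supports. Hence the sum over $k-l\leq m$ has norm at most $2^{m+2}$. The remaining blocks are orthogonal in $\cL_2$, and the squares of their Hilbert--Schmidt norms add up to at most
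$$8A\sum_k\tau(p_k)\sum_{l<k-m}4^{k-l+1}2^{ld}\leq C_dA\,2^{m(2-d)}\|a\|_d^d.$$
By \eqref{fan}, $n(2^{m+3},aJ_\omega^{-1})\leq C_dA\,2^{-md}\|a\|_d^d$, as required. For the last assertion, apply the estimate to $\eta\chi_{[0,N]}(|\eta|)$ and let $N\to\infty$ on finite dimensional subspaces of $\cP$.
\end{proof}

\section{Proof of Theorem \ref{sufficiency}}\label{sec-suff}

Let $d>2$ and $x\in\dot H^1_d$. Theorem \ref{Cwikel} gives $n(s,T_{\partial x})\leq C_dA\|\partial x\|_d^ds^{-d}$. Since $h_x=-P^\perp T_{\partial x}\Theta R^*$, Theorem \ref{sufficiency} follows from \eqref{qd}. The upper bound in Theorem \ref{necessity} follows from \eqref{hH}.

We now prove the same two bounds for the Hodge--Dirac operator. By \eqref{dual} we may assume that $x\in\cB$ is self-adjoint. The nonzero entries of $[\sgn(D),x]$ are
\begin{equation}\label{Riesz}
[R,x]=R(x-R^*xR)-h_xR
\end{equation}
and minus its adjoint. By \eqref{entries}, $R(x-R^*xR)=R(Y+Y^*)$, where $Y$ has the matrix $v_{ij}/(\alpha_i+\alpha_j)$, with $0/0=0$. Let $\mathfrak m$ be the Schur multiplier with symbol
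$$\frac{\alpha_j}{\alpha_i+\alpha_j}=\int_0^\infty\chi_{\{\alpha_i<u\alpha_j\}}\frac{du}{(1+u)^2}.$$
It is an average of triangular truncations, which are uniformly bounded on $\cL_p$ for $1<p<\infty$ \cite{GK}. By interpolation, its norm on $\cL_{d,\infty}$ is bounded in terms of $d$. We have
$$Y=\mathfrak m(S_{\partial x})\Theta+L^{-1/2}S_{\partial x}\chi_{\{0\}}(L).$$
This gives the quasi-norm bound. It also gives $\uD(Y)\leq C_d'A\|\partial x\|_d^d$, because $\Theta-1$ is compact and the last term has finite rank.\qed

\section{A substitute for the pseudodifferential calculus}\label{sec-calc}

On a torus, $S_\omega$ has principal symbol $-\ri\la\xi,\omega\ra/|\xi|^2$. Hence, to leading order, it is skew-adjoint for real $\omega$, and it can be localised by multiplying $\omega$ by a cut-off. In this section we prove these two consequences without symbols. We cannot approximate by smooth elements, since even the existence of non-constant Lipschitz elements is not assumed.

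\begin{lem}\label{commutation}
Let $g$ be a compactly supported Lipschitz function on $[0,\infty)$, and let $a\in\M$ and $\omega\in\cH$. As $s\to0$,
$$\|[g(sJ),a]\|_{\HS}=o(s^{-d/2}),\qquad\|M_{\omega a}g(sJ)-M_\omega g(sJ)a\|_{\HS}=o(s^{-d/2}).$$
\end{lem}

\begin{proof}
By \eqref{HS}, $s^{d/2}\|[g(sJ),a]\|_{\HS}\leq C\|a\|_2$. So it suffices to prove the first assertion for self-adjoint $a=x\in\cB$. Put $\beta_j=(1+\alpha_j^2)^{1/2}$. We have to estimate
$$\sum_{i,j}|g(s\beta_i)-g(s\beta_j)|^2|x_{ij}|^2.$$
Let $g$ be supported in $[0,r]$, and fix $N>r$. By \eqref{entries},
$$|\beta_i-\beta_j||x_{ij}|\leq|\alpha_i-\alpha_j||x_{ij}|\leq|v_{ij}|+|v_{ji}|.$$
Since $\sum_i|v_{ij}|^2\leq\|(\partial x)\phi_j\|^2$, it follows from \eqref{HS} that the terms with $s\beta_i,s\beta_j\leq N$ contribute $O(s^{2-d})$. Up to symmetry, the other nonzero terms have $s\beta_j\leq r$ and $s\beta_i>N$. As $\|J(x\phi_j)\|_2\leq\|x\|_\infty\beta_j+\|(\partial x)\phi_j\|$, they contribute at most
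$$2\|g\|_\infty^2\frac{s^2}{N^2}\sum_{s\beta_j\leq r}\|J(x\phi_j)\|_2^2\leq CN^{-2}s^{-d}+O(s^{2-d}),$$
where $C$ is independent of $N$. Let $s\to0$ and then $N\to\infty$.

For bounded $\omega$ the second operator equals $M_\omega[a,g(sJ)]$. The general case follows by density and \eqref{HS}.
\end{proof}

For $0<\delta<1/3$ fix a Lipschitz function $g_\delta$ with $\chi_{[\delta,1/\delta]}\leq g_\delta\leq\chi_{[\delta/2,2/\delta]}$, and put $\tilde g_\delta(r)=g_\delta(r)/r$. Thus $J^{-1}g_\delta(sJ)=s\tilde g_\delta(sJ)$. The operator $J^{-1}(1-g_\delta(sJ))$ has norm at most $\delta s$ on the subspace where $sJ>\delta$. So \eqref{HS} gives
\begin{equation}\label{window}
n\big(\delta s,\,J^{-1}-s\tilde g_\delta(sJ)\big)\leq8A\delta^ds^{-d}.
\end{equation}

Part (iii) of the next lemma is the only place where \eqref{H2} is used. For exact asymptotics of this kind on spectral triples, see \cite{Po}.

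\begin{lem}\label{order}
\begin{enumerate}[\rm(i)]
\item For every $a\in\M$ we have $aJ^{-1}\equiv J^{-1}a$.
\item If $\sup_m\|\omega_m\|_\infty<\infty$ and $\|\omega_m\|\to0$, then $\uD(T_{\omega_m})\to0$.
\item There is $c_0=c_0(d,A,B)>0$ such that $\lD(T_\omega)\geq c_0\|\omega\|_d^d$ for all bounded $\omega$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $\|a\|_\infty\leq1$ and $\|\omega_m\|_\infty\leq1$. By \eqref{fan}, \eqref{HS}, \eqref{window} and Lemma \ref{commutation},
$$n(3\delta s,[J^{-1},a])\leq16A\delta^ds^{-d}+o(s^{-d}),\qquad n(2\delta s,T_{\omega_m})\leq\big(8A\delta^d+C_\delta\|\omega_m\|^2\big)s^{-d}.$$
Since $3\delta s\leq s$ and $\delta$ is arbitrary, (i) and (ii) follow.

For (iii), first let $p\in\M$ be a projection. Choose $r$ with $2^{d/2}Ae^{-r^2/4}\leq B/2$, and a Lipschitz $g$ with $\chi_{[0,r]}\leq g\leq\chi_{[0,2r]}$. For small $s$ we have $e^{-s^2L}\leq g(sJ)^2+e^{-r^2/4}e^{-s^2L/2}$. Hence \eqref{H1} and \eqref{H2} give
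$$\liminf_{s\to0}s^d\|pg(sJ)\|_{\HS}^2\geq B\tau(p)/2.$$
Let $Q=\chi_{[0,2r]}(sJ)$ and $q=\chi_{(1/2,1]}(pQp)$. Then $q\leq p$ and $p-q\leq2p(1-Q)p$, so
$$\|(p-q)g(sJ)\|_{\HS}^2\leq2\|(1-Q)[p,g(sJ)]\|_{\HS}^2=o(s^{-d}).$$
Thus $\Tr\,q\geq\|qg(sJ)\|^2_{\HS}=\|pg(sJ)\|_{\HS}^2-o(s^{-d})$. Since $J^{-1}\geq\frac s{2r}Q$, we also have $n(\frac s{4r},pJ^{-1}p)\geq\Tr\,q$. Therefore $\lD(pJ^{-1}p)\geq c_0\tau(p)$ with $c_0=(4r)^{-d}B/2$.

Now let $a=\sum_kt_kp_k\leq|\omega|$ be a nonnegative simple function of $|\omega|$, with orthogonal projections $p_k$. By (i), $aJ^{-1}\equiv\sum_kt_kp_kJ^{-1}p_k$, which is a direct sum. So $\lD(T_\omega)\geq\lD(aJ^{-1})\geq c_0\tau(a^d)$. Take the supremum over $a$.
\end{proof}

The divergence of a bounded form is only a distribution. The next proposition shows that it nevertheless contributes a term of lower order.

\begin{prop}\label{skew}
If $\omega$ and $\omega^*$ are bounded, then $S_\omega\equiv-S_{\omega^*}^*$.
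\end{prop}

\begin{proof}
By linearity we may assume that $\omega$ is real. Since $R-\partial J^{-1}$ is compact, it suffices to show that $Z\equiv0$, where $Z=(\partial J^{-1})^*T_\omega+T_\omega^*\partial J^{-1}$. For $y\in\cP$ and $f=J^{-1}y$, the involution gives $\la\omega f,\partial f\ra=\la\partial(f^*),f^*\omega\ra$. Hence
\begin{equation}\label{Z}
\la y,Zy\ra=\la(\partial f)f^*,\omega\ra+\la f\partial(f^*),\omega\ra=\la\partial(ff^*),\omega\ra.
\end{equation}

Suppose that $\uD(Z)>0$. After possibly changing the sign of $\omega$, there are $\gamma>0$ and a sequence $s\to0$ along which $Z$ has at least $2\gamma s^{-d}$ eigenvalues greater than $s$. Fix $\theta>0$ with $8A\theta^d\leq\gamma$, and let $n=\lfloor\gamma s^{-d}\rfloor$. By \eqref{HS}, the range of $\chi_{(\theta,\infty)}(sJ)$ contains orthonormal vectors $y_1,\dots,y_n$ with $\la y_i,Zy_i\ra>s$. By density we may take them in $\cP$. Put
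$$f_i=J^{-1}y_i,\qquad v=v_s=\Big(s^{d-2}\sum_{i\leq n}f_if_i^*\Big)^{1/2}.$$
If $\mathbf f$ is the row $(f_1,\dots,f_n)$, then $(\mathbf f\mathbf f^*)^{1/2}$ is a corner of the modulus of $\left(\begin{smallmatrix}0&\mathbf f\\ \mathbf f^*&0\end{smallmatrix}\right)$. So (D1) gives $v\in\cB$ and $\cE(v)\leq2s^{d-2}\sum_i\cE(f_i)$, a form of the Hoffmann-Ostenhof inequality \cite{HO}. As $\cE(f_i)\leq1$ and $\|f_i\|_2\leq s/\theta$, we obtain, using also \eqref{Z},
\begin{equation}\label{v}
s\|\partial v\|\leq\sqrt{2\gamma},\qquad\|v\|_2^2\leq\gamma\theta^{-2},\qquad s\la\partial(v^2),\omega\ra\geq s^dn\to\gamma.
\end{equation}

Next we show that the $v_s^2$ are uniformly integrable. Let $p\in\M$ be a projection, and split each $f_i$ spectrally at $sJ=1/\delta$. For the lower parts use the orthonormality of the $y_i$ and \eqref{HS}. The upper parts have norm at most $\delta s$. This gives
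$$\|pv\|_2^2=s^{d-2}\sum_i\|pf_i\|_2^2\leq16A\theta^{-2}\delta^{-d}\tau(p)+2\gamma\delta^2.$$
Take $p=\chi_{(N,\infty)}(v)$, so that $\tau(p)\leq\gamma\theta^{-2}N^{-2}$. Since $\delta$ is arbitrary,
$$\e_N:=\sup_s\|(v_s-N)_+\|_2\to0\qquad(N\to\infty).$$

Write $t^2=\Phi(t)+\Psi(t)$ with $\Psi(t)=(t-N)_+^2$. Then $0\leq\Phi'\leq2N$ on $[0,\infty)$. For fixed $N$, the forms $s\,\partial\Phi(v_s)$ are bounded in $\cH$ by \eqref{v}, and $s\Phi(v_s)\to0$ in $L_2$. As $\partial^*$ is densely defined, $s\,\partial\Phi(v_s)\to0$ weakly. On the other hand, $0\leq\Psi^{[1]}(t,t')\leq(t-N)_++(t'-N)_+$. By (D3) and the reality of $\omega$,
$$s|\la\partial\Psi(v),\omega\ra|\leq s\|\partial v\|\big(\|(v-N)_+\omega\|+\|\omega(v-N)_+\|\big)\leq2\sqrt{2\gamma}\,\|\omega\|_\infty\e_N.$$
So \eqref{v} gives $\gamma\leq2\sqrt{2\gamma}\|\omega\|_\infty\e_N$ for every $N$, a contradiction.
\end{proof}

\begin{prop}\label{localisation}
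Let $\omega$ be a real form, not necessarily bounded, such that $H_\omega$ is compact. Put $p_N=\chi_{[0,N]}(|\omega|)$. Then $p_N\omega p_N$ is real and bounded, and
$$\lD(H_{p_N\omega p_N})\leq\lD(H_\omega).$$
\end{prop}

\begin{proof}
Write $p=p_N$, so that $\|p\omega p\|_\infty\leq\|\omega p\|_\infty\leq N$. We first cut off on the right. By Lemma \ref{commutation} applied to $\tilde g_\delta$,
$$\|H_{\omega p}g_\delta(sJ)-H_\omega g_\delta(sJ)p\|_{\HS}=o(s^{1-d/2}).$$
Together with \eqref{window}, this gives
$$n\big((1+\delta+N\delta)s,H_{\omega p}\big)\leq n(s,H_\omega)+8A\delta^ds^{-d}+o(s^{-d}).$$
Letting $s\to0$ and then $\delta\to0$, we find that $\lD(H_{\omega p})\leq\lD(H_\omega)$.

To cut off on the left, suppose first that $\eta$ and $\eta^*$ are bounded, and let $u=2p-1$. Proposition \ref{skew} and Lemma \ref{order}(i) give
$$S_{u\eta}\equiv-S_{\eta^*u}^*\equiv-(S_{\eta^*}u)^*\equiv uS_\eta.$$
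Now $|H_\eta|^2=J^{-1}|\eta|^2J^{-1}-|S_\eta|^2$, and $|u\eta|=|\eta|$ because $u$ is unitary. Hence the operator
$$Y=|H_{u\eta}|^2-|H_\eta|^2=|uS_\eta|^2-|S_{u\eta}|^2$$
satisfies $n(s^2,Y)=o(s^{-d})$, by \eqref{fan}. Since $H_{p\eta}=\frac12(H_\eta+H_{u\eta})$, we have $|H_{p\eta}|^2\leq|H_\eta|^2+\frac12Y$. It follows that $\lD(H_{p\eta})\leq\lD(H_\eta)$.

Apply this to $\eta=p_m\omega p$ with $m\geq N$, to get $\lD(H_{p\omega p})\leq\lD(H_{p_m\omega p})$. The forms $(1-p_m)\omega p$ are bounded by $N$ and tend to zero in $\cH$. By Lemma \ref{order}(ii) and \eqref{continuity}, $\lD(H_{p_m\omega p})\to\lD(H_{\omega p})$ as $m\to\infty$.
\end{proof}

\section{Proof of Theorems \ref{necessity} and \ref{triviality}}

We now carry out the comparison of dimensions described in the introduction.

\begin{prop}\label{counting}
Let $d>1$, let $\omega$ be a bounded real form, and let $0<\e\leq1/6$. Then
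$$\lD(T_\omega)\leq6\cdot10^d\kappa(\omega)\,\e^{d-1}+C_{d,\e}\,\lD(H_\omega).$$
\end{prop}

\begin{proof}
Write $\kappa=\kappa(\omega)$ and $\Sigma=\frac1{2\ri}(S_\omega-S_\omega^*)$. The operator $\Sigma$ is self-adjoint, and $n(s,\Sigma)\leq2\kappa s^{-d}$ by Theorem \ref{Cwikel}. Proposition \ref{skew} gives $S_\omega\equiv\ri\Sigma$, and $R-\partial J^{-1}$ is compact. Hence
\begin{equation}\label{decomposition}
T_\omega=\ri\,\partial J^{-1}\Sigma+H',\qquad H'\equiv H_\omega.
\end{equation}

Fix $s>0$ and a real $\sigma$ with $|\sigma|\geq s$. Let $W_\sigma$ be the spectral subspace of $\Sigma$ for the closed interval with endpoints $\sigma$ and $(1+\e)\sigma$. It contains a subspace $W$, of codimension at most $n(\e s,H')+8A\e^{-d}$, on which
$$\|H'y\|\leq\e s\|y\|_2,\qquad\|J^{-1}y\|_2\leq\e\|y\|_2.$$
Let $0\neq y\in W$ and $f=J^{-1}y$. By \eqref{decomposition},
$$\|\omega f-\ri\sigma\partial f\|\leq\|(\Sigma-\sigma)y\|_2+\|H'y\|\leq2\e|\sigma|\|y\|_2.$$
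In other words, $\|\nabla_{\omega/\sigma}f\|\leq2\e\|y\|_2$. Consequently
$$\|y\|_2\leq\|f\|_2+\|\partial f\|\leq3\e\|y\|_2+|\sigma|^{-1}\|\omega f\|,$$
so that $\|y\|_2\leq2|\sigma|^{-1}\|\omega f\|$. We conclude that
$$\|J_{\omega/\sigma}f\|_2\leq\sqrt5\,\e\|y\|_2<5\e|\sigma|^{-1}\|\omega f\|.$$
Thus $\dim W\leq n\big(\frac{|\sigma|}{5\e},M_\omega J_{\omega/\sigma}^{-1}\big)$. The bound in Theorem \ref{Cwikel} does not depend on the connection, and so
\begin{equation}\label{slice}
\dim W_\sigma\leq\kappa\,(5\e)^d|\sigma|^{-d}+n(\e s,H')+8A\e^{-d}.
\end{equation}

Choose $N=N(\e)$ with $(1+\e)^N\geq1/\e$. Sum \eqref{slice} over $\sigma=\pm(1+\e)^ls$ for $0\leq l<N$, using $\sum_l(1+\e)^{-ld}\leq2/\e$. At most $2\kappa\e^ds^{-d}$ eigenvalues of $\Sigma$ have modulus greater than $s/\e$. Therefore
$$n(s,\Sigma)\leq6\cdot5^d\kappa\,\e^{d-1}s^{-d}+2N\,n(\e s,H')+16NA\e^{-d}.$$
By \eqref{decomposition}, $n(2s,T_\omega)\leq n(s,\Sigma)+n(\e s,H')$. Multiply by $(2s)^d$ and take lower limits as $s\to0$. This proves the assertion with $C_{d,\e}=(2N+1)(2/\e)^d$.
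\end{proof}

\begin{proof}[Proof of Theorem \ref{necessity}]
The upper bound was proved in Section \ref{sec-suff}. For $d>2$ we have $\kappa(\omega)=C_dA\|\omega\|_d^d$. Choose $\e\leq1/6$ such that $6\cdot10^dC_dA\e^{d-1}\leq c_0/2$. Lemma \ref{order}(iii) and Proposition \ref{counting} give
\begin{equation}\label{lower}
\|\omega\|_d^d\leq C(d,A,B)\,\lD(H_\omega)
\end{equation}
for bounded real $\omega$. If $\omega$ is any real form with $H_\omega$ compact, apply \eqref{lower} to $p_N\omega p_N$ and use Proposition \ref{localisation}. These forms converge to $\omega$ in $\cH$, so \eqref{dual} shows that \eqref{lower} holds for $\omega$.

Let $x\in\cF$ with $\qd x$ compact, and let $y$ be the real or imaginary part of $x$. By \eqref{fan} and \eqref{hH}, $n(s,h_y)\leq n(2s,\qd x)$. Hence
\begin{equation}\label{parts}
\lD(H_{\partial y})\leq2^{-d}\lD(\qd x).
\end{equation}
Now apply \eqref{lower} to $\omega=\partial y$ and use the triangle inequality for $\|\cdot\|_d$.
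\end{proof}

Corollary \ref{trace-bound} follows from Theorems \ref{sufficiency} and \ref{necessity} and from \eqref{traces}.

\begin{proof}[Proof of Theorem \ref{triviality}]
Let $y$ be as above, and let $\omega=p_N(\partial y)p_N$ with $p_N=\chi_{[0,N]}(|\partial y|)$. By \eqref{parts} and Proposition \ref{localisation}, $\lD(H_\omega)=0$. Letting $\e\to0$ in Proposition \ref{counting} gives $\lD(T_\omega)=0$. So $\omega=0$ by Lemma \ref{order}(iii). Letting $N\to\infty$ gives $\partial y=0$.
\end{proof}

Finally, for $x\in\cB$ we have $h_x=-P^\perp[R,x]R^*$. Hence $n(2s,\qd x)\leq n(s,[\sgn(D),x])$, and all the lower bounds pass to the Hodge--Dirac operator.

\section{The trace formula}

In this section we prove Theorem \ref{trace formula}. The calculus is explicit here (compare \cite{CS03,JMP}):
$$\cH=K\otimes L_2,\qquad U_g(v\otimes f)a=\pi(g)v\otimes U_gfa,\qquad\partial U_g=b(g)\otimes U_g.$$
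The actions are normal by Fell's absorption principle. If $(e_j)$ is an orthonormal basis of $K$ and $\partial x=\sum_je_j\otimes\partial_jx$, then $|\partial x|^2=\sum_j|\partial_jx|^2$. The projection $P$ acts on $K\otimes U_g$ as the projection onto $b(g)\otimes U_g$. Since $\Tr(ae^{-tL})=\tau(a)\sum_ge^{-t|b(g)|^2}$, conditions \eqref{H1} and \eqref{H2} hold.

For any $x=\sum_g\hat x(g)U_g\in L_2$, the commutator $\qd x$ makes sense as a block matrix on $\bigoplus_gK\otimes U_g$. Its $(g,h)$ entry is $\hat x(gh^{-1})$ times the $(g,h)$ entry of $\qd U_{gh^{-1}}$. This agrees with \eqref{qd} when $x\in\cF$.

\begin{proof}[Proof of Theorem \ref{trace formula}(i)]
We regularise, as in \cite{LMSZ,MSX19}. Suppose that $\qd x\in\cL_{d,\infty}$. The kernel
$$e^{-t|b(gh^{-1})|^2}=e^{-t|b(g^{-1})-b(h^{-1})|^2}$$
is positive definite and equals $1$ on the diagonal. Its Schur multiplier is contractive for the operator norm and the trace norm, and hence is bounded on $\cL_{d,\infty}$ uniformly in $t$. It maps $\qd x$ to $\qd(e^{-tL}x)$. By Theorem \ref{necessity}, $\sup_{t>0}\|e^{-tL}x\|_{\dot H^1_d}<\infty$. In particular $\cE(e^{-tL}x)$ is bounded, so $x\in\cF$. Now \eqref{dual} gives $x\in\dot H^1_d$. The converse is Theorem \ref{sufficiency}.
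\end{proof}

For part (ii) we need the distribution of $b(g)$ at infinity. The part played by finite dimensional subrepresentations resembles the one they play for random walks in \cite{EO}. Give $K$ its weak topology, and let
$$X=\{(v,r)\in K\times[0,\infty):|v|\leq r\},\qquad m_s=s^d\sum_{g\in G}\delta_{(sb(g),\,s|b(g)|)}.$$
The space $X$ is locally compact and metrisable, and $G$ acts on it through $\pi$. For a function $f$ on $X$ write $f_h(v,r)=f(\pi(h)v,r)$. If $f\in C_c(X)$, then $v\mapsto f(v,|v|)$ is uniformly continuous in norm. So the cocycle identity gives
\begin{equation}\label{covariance}
\sup_g\big|f(sb(hg),s|b(hg)|)-f_h(sb(g),s|b(g)|)\big|\to0\qquad(s\to0).
\end{equation}

\begin{lem}\label{equidistribution}
Under the hypothesis of Theorem \ref{trace formula}{\rm(ii)}, we have $\dim E\leq d$. As $s\to0$, the measures $m_s$ converge vaguely to the image of $V\,d(r^d)\,d\nu(\xi)$ under $(r,\xi)\mapsto(r\xi,r)$.
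\end{lem}

\begin{proof}
The $m_s$ are uniformly bounded on compact sets. Let $m$ be their limit along some sequence $s\to0$. Its $r$-marginal is $V\,d(r^d)$, and it is $G$-invariant by \eqref{covariance}.

The operators $\int_{r\leq\rho}v\otimes v\,dm$ on $K$ are of trace class and commute with $\pi$. Their eigenspaces for nonzero eigenvalues are finite dimensional and invariant, so $v\in K_{\rm f}$ for $m$-almost every $(v,r)$. If $\la b(\cdot),w\ra$ is bounded, then $\la sb(g),w\ra\to0$ uniformly in $g$, so $\la v,w\ra=0$ almost everywhere. Thus $v\in E$ almost everywhere.

Fix a finite dimensional invariant subspace $E'\subset E$, an integer $n$ and $\psi\in C_c^\infty(\mathbb R)$. Let $W$ be the space of functions $f(v,r)=q(v)\psi(r^2)$, where $q$ is a polynomial of degree at most $n$ in the projection of $v$ onto $E'$. It is finite dimensional and $G$-invariant. For $w\in K$ put
$$D_wf=(\partial_wq)(v)\psi(r^2)+2\la w,v\ra q(v)\psi'(r^2)\in C_c(X),$$
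where $\partial_w$ is the directional derivative. Define a bounded linear map $\Lambda:K\to W^*$ by $(\Lambda w)(f)=m(D_wf)$. Its kernel is invariant, because $(D_{\pi(h)w}f)_h=D_w(f_h)$.

We have $\pi(h)b(g)=b(hg)-b(h)$. Replace $g$ by $h^{-1}g$ in the sum defining $m_s(f_h)$, and apply Taylor's formula to the smooth function $v\mapsto f(v,|v|)$. Only $O(s^{-d})$ terms are nonzero, so
$$m_s(f_h)=m_s(f)-s\,m_s(D_{b(h)}f)+O(s^2).$$
Thus $(h,f)\mapsto(\Lambda b(h))(f)$ is a pointwise limit of functions $(h,f)\mapsto\lambda(f)-\lambda(f_h)$ with $\lambda\in W^*$. These functions form a finite dimensional space, so the limit is one of them. In particular $\Lambda b(h)$ is bounded in $h$. Now $(\ker\Lambda)^\perp$ is finite dimensional and invariant, and $\Lambda$ is injective on it. So the projection of $b$ onto it is bounded, and $(\ker\Lambda)^\perp\subset K_{\rm b}$. We have proved that $m(D_wf)=0$ for all $w\in E$.

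By dominated convergence this identity extends to $\psi(u)=e^{-tu}$ for $t>0$. Write $\mathbb E_t$ for expectation under the probability measure proportional to $e^{-tr^2}m$. Then
$$\mathbb E_t(\partial_wq)=2t\,\mathbb E_t(\la w,v\ra q)\qquad(w\in E').$$
This is the Gaussian integration by parts formula, and it determines all moments. So the projection of $v$ onto $E'$ is a centred Gaussian vector with covariance $1/(2t)$. Hence $\dim E'/(2t)\leq\mathbb E_t(r^2)=d/(2t)$. As $E$ is spanned by such subspaces, $\ell=\dim E\leq d$, and we may take $E'=E$.

We now know $\int\chi_O(v)e^{-tr^2}dm$ for every Borel set $O\subset E$ and every $t>0$. By uniqueness of the Laplace transform, these numbers determine $m$. In the coordinates $v$ and $u=r^2-|v|^2$, the measure in the statement is a multiple of $u^{(d-\ell)/2-1}du\,dv$ if $\ell<d$, and of $\delta_0(du)\,dv$ if $\ell=d$. It therefore has the same Gaussian property, and it has the same $r$-marginal. So it equals $m$.
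\end{proof}

\begin{proof}[Proof of Theorem \ref{trace formula}(ii)]
Extend $e_1,\dots,e_\ell$ to a basis of $K$. For $x\in\dot H^1_d$ put $\sigma_x=|\partial x|^2-|\sum_{j\leq\ell}\xi_j\partial_jx|^2$. By \eqref{hH} and the remark after \eqref{traces}, it suffices to prove that
\begin{equation}\label{Weyl}
\lD(H_{\partial x})=\uD(H_{\partial x})=V\tau_\nu(\sigma_x^{d/2}).
\end{equation}

We first reduce to finite Fourier series. The operator $\sigma_x^{1/2}$ is the modulus of the column $(\partial_jx)_j$ multiplied on the left by the contraction $(1-\xi\otimes\xi)^{1/2}$. So $\tau_\nu(\sigma_x^{d/2})^{1/d}$ is a seminorm dominated by $\|\partial x\|_d$. By Theorem \ref{Cwikel} and \eqref{continuity}, all terms of \eqref{Weyl} are continuous on $\dot H^1_d$. The maps $e^{-tL}$ commute with each $\partial_j$ and form a strongly continuous semigroup on $L_d(\M\bar\otimes B(\ell_2))$, so $e^{-tL}x\to x$ in $\dot H^1_d$. The Fourier series of $e^{-tL}x$ converges absolutely in $\dot H^1_d$. We may therefore assume that $x$ is a finite linear combination of the $U_h$.

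Consider the twisted crossed product algebra of finite sums $a=\sum_hf^{h}U_h$ with $f^h\in C_c(X)$. Define operators on $L_2$ by
$$\Op_s(f)U_g=f(sb(g),s|b(g)|)U_g,\qquad\Op_s(a)=\sum_h\Op_s(f^h)U_h.$$
They are uniformly bounded and have rank $O(s^{-d})$. By \eqref{covariance}, $\Op_s$ preserves products and adjoints up to errors which tend to zero in norm. Moreover $s^d\Tr\,\Op_s(a)=m_s(f^e)$.

The operator $R^*M_{\partial x}$ maps $U_g$ to $\sum_h\hat x(h)\la b(hg)/|b(hg)|,b(h)\ra U_hU_g$. Hence
$$Z_s:=s^{-2}|H_{\partial x}g_\delta(sJ)|^2=\tilde g_\delta(sJ)\big(|\partial x|^2-|R^*M_{\partial x}|^2\big)\tilde g_\delta(sJ)$$
differs by $o(1)$ in norm from $\Op_s(a)$, where
$$a=\tilde g_\delta(r)^2\Big(|\partial x|^2-\Big|\sum_h\hat x(h)\la v/r,b(h)\ra U_h\Big|^2\Big).$$
For $v=r\xi$ with $\xi\in E$, this is $\tilde g_\delta(r)^2\sigma_x$. By Lemma \ref{equidistribution},
$$s^d\,\Tr\,\Phi(Z_s)\to V\int_0^\infty\tau_\nu\big(\Phi(\tilde g_\delta(r)^2\sigma_x)\big)\,d(r^d)$$
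for every polynomial $\Phi$ with $\Phi(0)=0$. Since $Z_s$ has bounded norm and rank $O(s^{-d})$, the same holds for continuous $\Phi$ with $\Phi(0)=0$. Thus the limit points of $s^dn(s,H_{\partial x}g_\delta(sJ))=s^dn(1,Z_s)$ lie between the values of the right hand side for $\Phi=\chi_{(1,\infty)}$ and for $\Phi=\chi_{[1,\infty)}$. As $\delta\to0$, both values tend to
$$V\int_0^\infty\tau_\nu\big(\chi_{(r^2,\infty)}(\sigma_x)\big)\,d(r^d)=V\tau_\nu(\sigma_x^{d/2}).$$
Finally, \eqref{window} gives
$$n\big((1+\delta\|\partial x\|_\infty)s,H_{\partial x}\big)-8A\delta^ds^{-d}\leq n\big(s,H_{\partial x}g_\delta(sJ)\big)\leq n(s,H_{\partial x}),$$
and \eqref{Weyl} follows.
\end{proof}

\section{Sharpness of the hypotheses}\label{sec-ex}

On the circle $P^\perp$ has rank one, so Theorem \ref{triviality} fails for $d=1$. The following examples account for the other two restrictions.

\begin{ex}
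\emph{The assumption $x\in\cF$ cannot be dropped.} On $[-1,1]\times\mathbb T^{d-1}$, restrict the Dirichlet integral to those $H^1$ functions whose trace on $\{0\}\times\mathbb T^{d-1}$ is constant. This is a Dirichlet form with a carr\'e du champ. The zero Fourier mode on $\mathbb T^{d-1}$ sees the Neumann Laplacian on $[-1,1]$, and the other modes see an additional Dirichlet condition at $0$. Thus \eqref{H1} and \eqref{H2} follow by separation of variables.

Let $x$ be the indicator of $[0,1]\times\mathbb T^{d-1}$. If $f\in\cF$ has the constant trace $c$, then $x\,\partial f=\partial(x(f-c))$ is exact. Hence $\qd x=0$, although $x\notin\cF$.
\end{ex}

\begin{ex}
\emph{The estimate of Theorem \ref{sufficiency} fails for $d=2$.} Let $O_+$ and $O_-$ be discs of radius $e^{-N}$ in $\mathbb T^2$, centred at $0$ and at another fixed point. Put
$$\cE(f)=\int_{\mathbb T^2}|\nabla f|^2+\frac1{|O_+||O_-|}\int_{O_+}\int_{O_-}|f(u)-f(u')|^2\,du'\,du.$$
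This form dominates the flat one. So the spectral gap is bounded below and, by Nash's inequality, \eqref{H1} holds uniformly in $N$. The form is a bounded perturbation of the flat one, so \eqref{H2} holds with the flat constant.

Choose real $\phi,\psi\in C_c^\infty(-1,0)$ with $\int\phi\psi'\neq0$. For large $N$ let
$$x(u)=\sqrt N\,\phi(N^{-1}\log|u|),\qquad y(u)=\sqrt N\,\psi(N^{-1}\log|u|).$$
Their energies do not depend on $N$. We have $x\nabla y=\nabla z_0$ for a radial function $z_0$ whose values on $O_+$ and $O_-$ differ by $N|\int\phi\psi'|$. Let $\lambda(z)$ be the difference of the means of $z$ over the two discs. The logarithmic growth of the Green function gives $|\lambda(z)|\leq C\sqrt N\|\nabla z\|_2$. Hence for every $z\in\cF$,
$$cN\leq|\lambda(z_0-z)|+|\lambda(z)|\leq(C\sqrt N+1)\|x\,\partial y-\partial z\|.$$
So even the operator norm of $\qd x$ is at least $c'\sqrt N$, while $\|x\|_{\dot H^1_2}$ stays bounded.
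\end{ex}

\begin{thebibliography}{99}

\bibitem{AHS} J. Avron, I. Herbst and B. Simon, Schr\"odinger operators with magnetic fields. I. General interactions, \emph{Duke Math. J.} 45 (1978).

\bibitem{BS} M. S. Birman and M. Z. Solomyak, \emph{Spectral theory of self-adjoint operators in Hilbert space}, Reidel, 1987.

\bibitem{CS03} F. Cipriani and J.-L. Sauvageot, Derivations as square roots of Dirichlet forms, \emph{J. Funct. Anal.} 201 (2003).

\bibitem{CS09} F. Cipriani and J.-L. Sauvageot, Fredholm modules on p.c.f. self-similar fractals and their conformal geometry, \emph{Comm. Math. Phys.} 286 (2009).

\bibitem{CS23} F. Cipriani and J.-L. Sauvageot, Quantum differentials of spectral triples, Dirichlet spaces and discrete groups, arXiv:2301.00140.

\bibitem{Co88} A. Connes, The action functional in non-commutative geometry, \emph{Comm. Math. Phys.} 117 (1988).

\bibitem{Co94} A. Connes, \emph{Noncommutative geometry}, Academic Press, 1994.

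\bibitem{CST} A. Connes, D. Sullivan and N. Teleman, Quasiconformal mappings, operators on Hilbert space, and local formulae for characteristic classes, \emph{Topology} 33 (1994).

\bibitem{Cw} M. Cwikel, Weak type estimates for singular values and the number of bound states of Schr\"odinger operators, \emph{Ann. of Math.} 106 (1977).

\bibitem{DL} E. B. Davies and J. M. Lindsay, Non-commutative symmetric Markov semigroups, \emph{Math. Z.} 210 (1992).

\bibitem{EO} A. Erschler and N. Ozawa, Finite-dimensional representations constructed from random walks, \emph{Comment. Math. Helv.} 93 (2018).

\bibitem{FLMSZ} Z. Fan, J. Li, E. McDonald, F. Sukochev and D. Zanin, Endpoint weak Schatten class estimates and trace formula for commutators of Riesz transforms with multipliers on Heisenberg groups, arXiv:2201.12350.

\bibitem{FSZ} R. L. Frank, F. Sukochev and D. Zanin, Asymptotics of singular values for quantum derivatives, \emph{Trans. Amer. Math. Soc.} 376 (2023).

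\bibitem{GK} I. C. Gohberg and M. G. Kre\u{\i}n, \emph{Theory and applications of Volterra operators in Hilbert space}, Amer. Math. Soc., 1970.

\bibitem{HO} M. Hoffmann-Ostenhof and T. Hoffmann-Ostenhof, ``Schr\"odinger inequalities'' and asymptotic behavior of the electron density of atoms and molecules, \emph{Phys. Rev. A} 16 (1977).

\bibitem{H24} T. Hyt\"onen, Schatten properties of commutators on metric spaces, arXiv:2411.02613.

\bibitem{H26} T. Hyt\"onen, Rough spectral asymptotics for commutators of general singular integrals, arXiv:2609.30961.

\bibitem{HK} T. Hyt\"onen and R. Korte, Characterisations of Sobolev spaces and constant functions over metric spaces, arXiv:2508.07801.

\bibitem{IRT} M. Ionescu, L. G. Rogers and A. Teplyaev, Derivations and Dirichlet forms on fractals, \emph{J. Funct. Anal.} 263 (2012).

\bibitem{JW} S. Janson and T. Wolff, Schatten classes and commutators of singular integral operators, \emph{Ark. Mat.} 20 (1982).

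\bibitem{JMP} M. Junge, T. Mei and J. Parcet, Noncommutative Riesz transforms -- dimension free bounds and Fourier multipliers, \emph{J. Eur. Math. Soc.} 20 (2018).

\bibitem{LeSZ} G. Levitina, F. Sukochev and D. Zanin, Cwikel estimates revisited, \emph{Proc. Lond. Math. Soc.} 120 (2020).

\bibitem{LMSZ} S. Lord, E. McDonald, F. Sukochev and D. Zanin, Quantum differentiability of essentially bounded functions on Euclidean space, \emph{J. Funct. Anal.} 273 (2017).

\bibitem{LSZ} S. Lord, F. Sukochev and D. Zanin, \emph{Singular traces: theory and applications}, De Gruyter, 2012.

\bibitem{MSX19} E. McDonald, F. Sukochev and X. Xiong, Quantum differentiability on quantum tori, \emph{Comm. Math. Phys.} 371 (2019).

\bibitem{MSX20} E. McDonald, F. Sukochev and X. Xiong, Quantum differentiability on noncommutative Euclidean spaces, \emph{Comm. Math. Phys.} 379 (2020).

\bibitem{MXZ} E. McDonald, X. Xiong and X. Zhang, Weyl's laws and Connes' trace theorem for operator-valued pseudo-differential operators, arXiv:2605.19239.

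\bibitem{Po} R. Ponge, Noncommutative geometry, spectral asymptotics, and semiclassical analysis, I. Main results, arXiv:2604.15008.

\bibitem{RS} R. Rochberg and S. Semmes, Nearly weakly orthonormal sequences, singular value estimates, and Calder\'on--Zygmund operators, \emph{J. Funct. Anal.} 86 (1989).

\bibitem{SXZ} F. Sukochev, X. Xiong and D. Zanin, Asymptotics of singular values for quantised derivatives on quantum tori, \emph{J. Funct. Anal.} 285 (2023).

\bibitem{Ti} Y. Tian, Spectral asymptotics for quantized derivatives on quantum Euclidean spaces, arXiv:2505.11789.

\bibitem{WZ} M. Wirth and H. Zhang, Complete gradient estimates of quantum Markov semigroups, arXiv:2007.13506.

\end{thebibliography}

\end{document}
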